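# Exactly simulating fault-tolerant logical blocks at every level of the Clifford hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing polynomial-time syndrome samplers for logical non-Clifford blocks stop at the third level of the Clifford hierarchy. We give a simulator for CSS circuits with local diagonal gates of any level, or of arbitrary angle, and with feed-forward from all measurements. It samples the measurement record exactly and returns a bounded, unbiased estimate of the logical failure rate, with no contractibility condition on the errors. The method rests on a factorization of the path integral over clusters of detectors that $X$ errors have exposed. When exposed detectors are rare, the expected non-Clifford overhead per shot is linear in the circuit volume and independent of the number of logical qubits. We prove that this holds below a constant rate of circuit-level noise for constant-depth diagonal gates on any LDPC CSS code. It also holds for arbitrarily long gate sequences with single-shot correction, with an explicit family at every level. From the fourth level on, no sampler runs in worst-case polynomial time unless the polynomial hierarchy collapses.

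## 1. Introduction

Fault-tolerant architectures are compared through the failure rates of their components, and these rates usually come from simulation. For Clifford components under Pauli noise, the stabilizer formalism makes this efficient [1]. Several recent works achieve the same for blocks with diagonal gates in the third level of the Clifford hierarchy [2–6]. They rely on the fact that an $X$ error passing such a gate leaves a Clifford error behind.

Gates of higher level are implemented transversally by Reed–Muller and color codes [7, 8], and in constant depth by cup-product circuits [9]. There an $X$ error leaves a non-Clifford error behind. The syndrome is no longer uniform on an affine space, and stabilizer methods do not apply.

In this work we remove the restriction on the level. We use locality in place of the degree of the phase polynomial. Error correction confines the flux of the $X$ errors to small regions, and away from this flux the diagonal gates drop out of the syndrome distribution. What remains is a product of small sums, which can be evaluated for any gate.

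**Relation to previous works** – Our starting point is the framework of Magdalena de la Fuente and Scruby [2], which builds on Refs. [10, 11]. We adopt its path integral and most of its notation. It samples third-order circuits when the $X$ errors obey a contractibility condition, condition C. It declares failure otherwise, and so overestimates the failure rate.

Exact third-level simulators that need no such condition were given by Takada, Bartlett and Williamson [3], Xiao et al. [4], Cercelescu, Koch and Pesah [5], and Kim [6]. They require neither sparse checks nor low noise, and we claim no new simulability result at that level. Ref. [4] reaches the fourth level for expectation values of individual checks, which do not suffice to run a decoder. To our knowledge, no earlier method provably samples full syndromes or estimates decoded failure rates efficiently above the third level at constant noise rate.

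Several of our tools are borrowed:

- The sampler is an instance of the gate-by-gate method of Bravyi, Gosset and Liu [12].
- Simulation cluster by cluster was proposed for Fibonacci anyons, with a heuristic running time, in Ref. [13]. Percolation has also been used to simulate strongly noisy IQP circuits [14, 15].
- The counting in Lem. 3 follows Refs. [16, 17].
- Our estimator is a bounded variant of the amplitude-ratio estimators of variational Monte Carlo [18].
- The hardness result is a reduction to Ref. [19].

## 2. Problem sketch and overview of the results

One shot of a simulation draws faults, draws measurement outcomes, runs the decoders, and scores the output. Faults and decoders are classical. The difficulty lies in drawing the $X$ outcomes, and in scoring an output that may carry a non-Clifford logical error on many qubits.

> We consider *diagonal circuits*, built from CSS operations, Pauli gates and arbitrary diagonal gates on a bounded number of qubits. Pauli and diagonal gates may depend on all earlier outcomes. We assume that the detectors meet the diagonal gates sparsely.

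**Mathematical structure of the formalism** – We call an $X$-type detector *exposed* if the errors have broken its symmetry with respect to the diagonal gates. Exposed detectors that share a gate form *clusters*. Every amplitude of the circuit is a product with one factor per cluster (Thm. 1).

> For every sparse diagonal circuit, we sample the measurement record exactly and output a number $Y\in[0,2]$ whose mean is the logical failure rate. With $N$ detectors, the non-Clifford overhead of a shot is $O(N+W)$, where $W=\sum_C|C|^22^{|C|}$ and the sum runs over clusters (Thm. 4).

Correctness requires nothing of the noise rate or the decoder. They enter only through $W$.

> Below a constant noise rate, $\mathbb E\,W=O(N)$ for bounded sequences of constant-depth logical diagonal gates on any LDPC CSS code. The same holds for unbounded sequences under a single-shot correction rule (Thms. 2 and 3).

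Taking the expectation is essential, because Thm. 5 rules out a worst-case bound at the fourth level under a standard complexity assumption.

**Structure of the simulator** – The simulator follows one classical bit string through the circuit. Whenever an exposed detector closes, it draws the outcome from a Fourier sum over that detector's cluster. At the end it compares the amplitude of this string with that of a second one.

Sec. 3 develops the formalism and bounds the clusters. Sec. 4 gives the algorithm and the hardness result. App. A contains examples.

## 3. Algebraic description of diagonal circuits

**Definition 1 (diagonal circuit).** A *diagonal circuit* is a fixed sequence of preparations of $|0\rangle$ and $|+\rangle$, CNOT gates, destructive single-qubit $Z$ and $X$ measurements, Pauli locations, and diagonal gate locations. A fault configuration is drawn at the start from an arbitrary distribution. The operator applied at each Pauli or diagonal location is a function of the faults and the earlier outcomes. The faults and outcomes up to a given time form a *history* $h$. The circuit is of *$\ell$th order* if its diagonal gates lie in level $\ell$.

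Multi-qubit checks are measured with ancillas, and a measurement error is a Pauli error before the measurement. Qubits that are never measured are the outputs.

There is no quantum input. To study a logical gate, we encode halves of Bell pairs with a noiseless CNOT circuit. After the block we unencode without noise, measure the encoder's ancillas, and apply the final correction.

### 3.1 Diagonal circuit as path integral

Let $T_Z$ be the set of wire segments between consecutive operations. Each operation constrains a configuration $A\in\mathbb Z_2^{T_Z}$ and contributes a weight.

| Operation | Constraint | Weight |
|---|---|---|
| prepare $0$ | bit is $0$ | $1$ |
| prepare $+$ | none | $2^{-1/2}$ |
| CNOT | control is added to target | $1$ |
| $X^\xi Z^\zeta$ on bit $y$ | $y\mapsto y+\xi$ | $(-1)^{\zeta y}$ |
| diagonal gate $\gamma$ | bits unchanged | $e^{2\pi iS_\gamma[A]}$ |
| $Z$ measurement, outcome $m$ | bit equals $m$ | $1$ |
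| $X$ measurement of bit $y$, outcome $u$ | none | $2^{-1/2}(-1)^{uy}$ |

Here $S_\gamma[A]\in\mathbb R/\mathbb Z$ depends only on the segments entering $\gamma$, and we set $S=\sum_\gamma S_\gamma$.

The constraints read $d_1A=b$. The matrix $d_1$ is fixed, and $b$ collects the $X$ gates and $Z$ outcomes. The signs combine to $(-1)^{\langle c,A\rangle}$, where $c$ collects the $Z$ gates and $X$ outcomes. The history determines $b$, $c$ and $S$.

A *path* of a history is a solution of the constraints imposed so far. A segment is *live* if it has begun and not yet ended. Multiplying matrix elements gives the unnormalized state of the live qubits,

$$
\psi_h(x)=2^{-\nu/2}\sum_{\text{paths }A:\ A|_{\rm live}=x}e^{2\pi iS[A]}(-1)^{\langle c,A\rangle},\tag{1}
$$

where $\nu$ counts the $|+\rangle$ preparations and $X$ measurements so far. Given the faults, the outcomes in $h$ have probability $\|\psi_h\|^2$.

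### 3.2 Detectors and clusters

Elements of $\ker d_1$, for the whole circuit, are *cocycles*. Let $G$ be the space of cocycles that vanish on the outputs.

Suppose $g\in G$ vanishes at every $X$ measurement after some time. Then it vanishes on all segments that are live at that time or begin later. To see this, go backwards from the outputs: gates act invertibly on the bits, and every measured segment encountered carries a zero. In particular, each non-zero $g\in G$ has a last $X$ measurement at which it is non-zero. We say that $g$ *closes* there.

**Definition 2 (detectors).** The *detectors* are a basis $g_1,\dots,g_N$ of $G$ whose elements close at distinct measurements, in this order. We write $d_0v=\sum_jv_jg_j$ and $s_j=\langle c,g_j\rangle$. A detector *touches* a diagonal gate if it is non-zero on a segment entering that gate.

The circuit is *sparse* if, for constants $r$ and $w$, each gate acts on at most $r$ qubits, each detector touches at most $w$ gates, and each gate is touched by at most $w$ detectors. Two detectors are *adjacent* if they touch a common gate, and $D\geq1$ is a constant bound on the degree of this graph.

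Gaussian elimination always provides such a basis, so the assumption is only its sparsity. All gates touched by a detector precede the measurement at which it closes.

**Definition 3 (exposed detectors).** Let $A$ be a path up to a time at which $g_j$ has closed. Detector $j$ is *quiet* if

$$
\sum_{\gamma\text{ touched by }g_j}\big(S_\gamma[A+z+g_j]-S_\gamma[A+z]\big)=0\qquad\forall z\in\ker d_1,\tag{2}
$$

and *exposed* otherwise. The *clusters* are the connected components of the set $\mathcal E$ of exposed detectors.

Eq. (2) involves at most $rw$ segments. Once the restriction of $\ker d_1$ to these segments has been computed, the test takes constant time. Its result does not change when the path is extended. For a complete history all paths differ by cocycles, so $\mathcal E$ depends only on the history.

**Theorem 1 (factorization).** *Consider a history in which exactly $g_1,\dots,g_j$ have closed, and a path $A$ with live bits $x$. Then*

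$$
\psi_h(x)=2^{\,j-\nu/2}\,e^{2\pi iS[A]}(-1)^{\langle c,A\rangle}\prod_{k\le j\ \rm quiet}\delta_{s_k,0}\ \prod_CF^A_C(s_C),\tag{3}
$$

*where $C$ runs over the connected components of $\mathcal E\cap\{1,\dots,j\}$ and*

$$
F_C^A(s_C)=2^{-|C|}\sum_{v\in\mathbb Z_2^C}e^{2\pi i(S[A+d_0v]-S[A])}(-1)^{\langle s_C,v\rangle}.\tag{4}
$$

The proof needs a description of the paths in Eq. (1).

**Lemma 1.** *In this setting, the paths with live bits $x$ are exactly $A+d_0v$ with $v\in\mathbb Z_2^j$.*

*Proof.* The difference of two such paths obeys the homogeneous constraints and vanishes on the live segments. Extended by zero, it is an element $g\in G$ that vanishes at all later measurements.

If $g\ne0$, let $g_k$ be the last detector in its expansion. No other detector in the expansion is supported at the measurement where $g_k$ closes. So $g$ is non-zero there, and hence $k\le j$.

Conversely, $g_1,\dots,g_j$ are cocycles that vanish on the live segments. ∎

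*Proof (of Thm. 1).* Set $f(v)=S[A+d_0v]-S[A]$. By Lem. 1,

$$
\psi_h(x)=2^{-\nu/2}e^{2\pi iS[A]}(-1)^{\langle c,A\rangle}\sum_{v\in\mathbb Z_2^j}e^{2\pi if(v)}(-1)^{\langle s,v\rangle}.\tag{5}
$$

If $k$ is quiet, Eq. (2) with $z=d_0v$ shows that $f$ does not depend on $v_k$. The sum over $v_k$ then gives $2\delta_{s_k,0}$.

Now let $v=\sum_Cv_C$ be supported on exposed detectors. The detectors touching a given gate are mutually adjacent, so the exposed ones lie in one component. Each $S_\gamma$ is therefore changed by at most one of the $v_C$. Hence $f(v)=\sum_Cf(v_C)$, and the remaining sum factorizes. ∎

*Remark 1.* In the setting of Ref. [2], $|F_C^A|^2$ is flat on an affine subspace, which gives the twisted constraints found there. At higher order it need not be flat (App. A). Non-local effects such as linking charges [10] enter Eq. (4) through $A$ and do not merge clusters.

### 3.3 Fault-tolerant diagonal circuits

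We now bound

$$
W=\sum_{\text{clusters }C}|C|^2\,2^{|C|}.
$$

We use a standard count: in a graph of degree at most $D$, at most $(eD)^{m-1}$ connected sets of size $m$ contain a given vertex [20].

**Theorem 2.** *Suppose $\Pr[K\subseteq\mathcal E]\le q^{|K|}$ for every connected set $K$ of detectors, and $2eDq<1$. Then*

$$
\mathbb E\,W\le\frac{2qN}{(1-2eDq)^2}.
$$

*Proof.* Write $W=\sum_{j\in\mathcal E}|C_j|2^{|C_j|}$, where $C_j$ is the cluster of $j$. The probability that $j$ lies in a cluster of size $m$ is at most $(eD)^{m-1}q^m$. Hence $\mathbb E\,W\le2qN\sum_{m\geq1}m(2eDq)^{m-1}$, which is the stated bound. ∎

We verify the hypothesis for a class of logical blocks under circuit-level noise. A random set $\mathcal F$ is *locally stochastic with rate $\eta$* if $\Pr[K\subseteq\mathcal F]\le\eta^{|K|}$ for all $K$.

**Definition 4 (layered block).** Take a CSS code whose check matrices $H_X,H_Z$ have bounded row and column weights. Let $U_1,\dots,U_\tau$ be constant-depth circuits of diagonal gates of bounded size, each preserving the code space. Round $t$ of a *layered block* consists of four steps:

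1. Measure all $X$ checks, in constant depth with one ancilla per check.
2. Measure all $Z$ checks in the same way.
3. Apply a Pauli correction.
4. Apply $U_t$.

The faulty locations are locally stochastic with rate $p$. A faulty location suffers an arbitrary Pauli error on its qubits. A faulty diagonal gate may also be replaced by any other diagonal gate on the same qubits.

Let $Q_{k,t}$ be the set of qubits of those gates in $U_t$ that meet the $X$ check $k$.

**Definition 5 (single-shot block).** A layered block is *single-shot* if the following conditions hold.

- *(Local consistency)* For each $(k,t)$ there is a set $V_{k,t}$ of $Z$ checks such that any string satisfying these checks agrees on $Q_{k,t}$ with an element of $\ker H_Z$. The sets have bounded size, and for fixed $t$ each check lies in a bounded number of them.
- *(Syndrome repair)* There is a metacheck matrix $H_M$, of bounded row and column weights, with $H_MH_Z=0$. Given the measured $Z$ syndrome $\sigma$, the decoder finds a minimum-weight $\hat\mu$ with $H_M\hat\mu=H_M\sigma$. If $\sigma+\hat\mu\in\operatorname{im}H_Z$, it applies any $X$ correction with that syndrome. Otherwise it flags the run and skips $U_t$.

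**Theorem 3.** *Layered blocks are sparse. Suppose that either*

*(a) $\tau$ is bounded and no $X$ correction is applied before the end, or*

*(b) $\tau$ is arbitrary and the block is single-shot.*

*Then $\Pr[K\subseteq\mathcal E]\le q(p)^{|K|}$ for every connected $K$. The function $q$ depends only on the bounds above, and $q(p)\to0$ as $p\to0$.*

Nothing is assumed about the $Z$ corrections, the level of the gates, or the success of decoding. We first prove two lemmas.

**Lemma 2.** *Let $\mathcal F$ be locally stochastic with rate $\eta\le1$.*

*(i) Let $\mathcal F'$ be a random set such that $j\in\mathcal F'$ implies that $\mathcal F$ meets a fixed set $B_j$. Suppose $|B_j|\le a$ and each site lies in at most $a$ of the $B_j$. Then $\mathcal F'$ is locally stochastic with rate $a\eta^{1/a}$.*

*(ii) The disjoint union of two such sets of rate $\eta$, however correlated, has rate $\sqrt\eta$.*

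*Proof.* (i) If $K\subseteq\mathcal F'$, we can choose a site of $B_j\cap\mathcal F$ for each $j\in K$. There are at most $a^{|K|}$ possible choices, and each contains at least $|K|/a$ distinct sites. A union bound gives the claim.

(ii) One of the two parts of any set $K$ contains at least half of it. ∎

**Lemma 3.** *Let $\mu$ be locally stochastic with rate $\eta$, and let $\hat\mu$ have minimum weight subject to $H_M\hat\mu=H_M\mu$. Call two checks adjacent if they share a metacheck, and let $D'\geq1$ bound the degree. If $\theta=8eD'\sqrt\eta\le1/2$, then $\beta=\mu+\hat\mu$ is locally stochastic with rate $2\theta$.*

*Proof.* We have $H_M\beta=0$, and each metacheck meets at most one connected component of $\beta$. So every component is annihilated by $H_M$. Adding a component to $\hat\mu$ cannot lower its weight. Hence at least half of each component lies in $\mu$.

Let $\emptyset\neq K\subseteq\beta$, and let $K'$ be the union of the components that meet $K$. Its size is some $m\geq|K|$. It is a disjoint union of connected sets indexed by $y\in K$, each empty or containing $y$. Their sizes can be chosen in at most $2^{m+|K|}\le4^m$ ways, so there are at most $(4eD')^m$ candidates for $K'$.

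A given candidate has at least half of its elements in $\mu$ with probability at most $2^m\eta^{m/2}$. Therefore

$$
\Pr[K\subseteq\beta]\le\sum_{m\geq|K|}\theta^m\le2\theta^{|K|}\le(2\theta)^{|K|}.\qquad∎
$$

*Proof (of Thm. 3).* We first construct the detectors. Let $I$ index a maximal independent set of $X$ checks. Choose the encoder so that its $|+\rangle$ ancillas generate these checks.

An element of $G$ has zero logical bits. It is specified freely by the bits of the encoder's $|+\rangle$ ancillas and of all $X$-check ancillas. With $n_X$ $X$ checks, this gives $\dim G=|I|+\tau n_X$.

For $0\le t<\tau$, let $g_{k,t}$ create the stabilizer $k$ on the data in round $t$ and remove it with ancilla $k$ in round $t+1$. For $t=0$ it is created by the encoder. For $k\in I$, let $g_{k,\tau}$ create it in round $\tau$ and end on ancilla $k$ of the unencoder.

These $|I|+\tau n_X$ cocycles close at distinct measurements, so they form a basis. The detector $g_{k,t}$ touches only the gates of $U_t$ that meet check $k$. The circuit is therefore sparse, and every connected set of detectors lies within one round.

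Next we give a criterion for quietness. Suppose the gates touched by $g_{k,t}$ are the intended ones, and all of them see the bits of one string $y\in\ker H_Z$. During $U_t$, a cocycle $z$ restricts to a data string $z_t\in\ker H_Z$. The sum in Eq. (2) is then the change in the phase of $U_t$ when the stabilizer $k$ is added to $y+z_t$. This change is zero, because a diagonal unitary that preserves the code space is constant on each coset of the $X$ stabilizers in $\ker H_Z$.

(a) The fault-free run with the same $|+\rangle$ bits has data strings in $\ker H_Z$. An $X$ error on a data qubit never spreads to other data qubits, and one on an ancilla spreads at most to the qubits of its check. Since $\tau$ is bounded, the criterion holds unless one of a bounded set of locations is faulty. Each location lies in a bounded number of these sets, so Lem. 2(i) applies.

(b) Fix $t$. Let $y_0$ be the data string at the end of the $Z$ measurements, and set $\mu=\sigma+H_Zy_0$. An entry of $\mu$ vanishes unless a fault during these measurements involves the ancilla or a data qubit of that check. By Lem. 2(i), $\mu$ is locally stochastic with a rate that tends to zero with $p$.

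Since $H_M\sigma=H_M\mu$, Lem. 3 gives the same conclusion for $\beta=\mu+\hat\mu$. If the round is not flagged, the corrected string has syndrome

$$
H_Zy_0+\sigma+\hat\mu=\beta,
$$

whatever happened in earlier rounds. By local consistency and the criterion, $g_{k,t}$ can be exposed only in two ways. Either $\beta$ meets $V_{k,t}$, or a fault involves $Q_{k,t}$ between the $Z$ measurements and the end of $U_t$. In a flagged round the intended gates are trivial, so only the second way is possible.

Apply Lem. 2(ii) to $\beta$ and the fault set, and then Lem. 2(i). This bounds the exposed detectors of round $t$, which suffices for connected $K$. ∎

In case (b) the residual $X$ error may be a large membrane, or even a logical operator. Only its syndrome affects the clusters.

### 3.4 Output states and failure rates

Let $\varphi$ be the normalized target state of the outputs, which may depend on the measurement record. We define

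$$
p_{\rm fail}=1-\mathbb E_{\rm faults}\sum_{\rm outcomes}|\langle\varphi|\psi_h\rangle|^2.
$$

With Bell-pair inputs this is the entanglement infidelity of the block. For a logical Pauli channel it is the probability of a logical error.

We assume that we can sample from $|\varphi(x)|^2$ and compute $\varphi(x)$. This holds whenever the intended phase function $S^0$ is a *cohomology invariant* [2], meaning $S^0[z+g]=S^0[z]$ for all $z\in\ker d_1$ and $g\in G$. By Eq. (1), the error-free output then has amplitudes $\varphi(z|_{\rm out})\propto e^{2\pi iS^0[z]}$ on a linear subspace. Layered blocks are of this kind.

The overlap $\langle\varphi|\psi_h\rangle$ is a sum over exponentially many logical basis states, but we never have to compute it.

**Lemma 4.** *Let $\psi$ be any vector and $\varphi$ a unit vector. Set $\alpha(x,x')=\psi(x)\varphi(x')$ and*

$$
Y(x,x')=\frac{|\alpha(x,x')-\alpha(x',x)|^2}{|\alpha(x,x')|^2+|\alpha(x',x)|^2},
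$$

*with $Y=0$ if the denominator vanishes. Then $0\le Y\le2$ and*

$$
\sum_{x,x'}|\psi(x)|^2|\varphi(x')|^2\,Y(x,x')=\|\psi\|^2-|\langle\varphi|\psi\rangle|^2.
$$

*Proof.* The bound follows from $|a-a'|^2\le2|a|^2+2|a'|^2$. Since $Y$ is symmetric, we may replace the weight $|\alpha(x,x')|^2$ by half the denominator of $Y$. The sum becomes $\frac12\sum_{x,x'}|\alpha(x,x')-\alpha(x',x)|^2$. Expanding the square gives the claim. ∎

## 4. Simulating the decoding problem

### 4.1 Overview and subroutines

**Algorithm 1: one shot of a sparse diagonal circuit**

1. Draw the faults.
2. Go through the circuit in time order, extending a path $A$ and calling the decoders whenever the circuit does.
   - At a $|+\rangle$ preparation, draw a uniform bit. At a $|0\rangle$ preparation or a gate, follow the constraint.
   - At a $Z$ measurement, report the bit.
   - At an $X$ measurement where no detector closes, report a uniform bit.
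   - At an $X$ measurement where a quiet detector $j$ closes, report the outcome that makes $s_j=0$.
   - At an $X$ measurement where an exposed detector $j$ closes, find its component $C$ in $\mathcal E\cap\{1,\dots,j\}$. Choose between the two outcomes with probabilities proportional to $|F_C^A(s_C)|^2$.
3. Set $x=A|_{\rm out}$ and draw $x'$ from $|\varphi|^2$. If no cocycle $z$ has $z|_{\rm out}=x+x'$, set $\lambda=0$. Otherwise pick one and set
$$
\lambda=\frac{\varphi(x)}{\varphi(x')}\,e^{2\pi i(S[A+z]-S[A])}(-1)^{\langle c,z\rangle}\prod_C\frac{F_C^{A+z}(s_C)}{F_C^A(s_C)}.
$$
4. Return the history and $Y=|1-\lambda|^2/(1+|\lambda|^2)$.

We count complex arithmetic and uniform random draws at unit cost. For gates of a fixed level, the sums in Eq. (4) lie in a fixed cyclotomic field and can be stored exactly.

Let $T_{\rm cl}$ be the classical cost of a shot. It covers drawing faults, calling decoders, propagating bits, evaluating $S$ and parities, finding $z$, and sampling and evaluating $\varphi$.

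**Theorem 4.** *For every sparse diagonal circuit, Alg. 1 returns a history with exactly the quantum-mechanical distribution, and a number $Y\in[0,2]$ with $\mathbb E\,Y=p_{\rm fail}$. After polynomial-time preprocessing, a shot costs $T_{\rm cl}+O(N+W)$.*

*Proof.* Fix the faults. We show by induction that, at all times, the history $h$ and the live bits $x$ have joint probability $|\psi_h(x)|^2$.

Preparations preserve this property. So do gates, which permute basis states and attach phases. A $Z$ measurement moves a bit from $x$ to $h$, and also preserves it.

At an $X$ measurement, write $x=(x_0,y)$, where $x_0$ is the measured bit. The new amplitudes are

$$
\psi_{h,u}(y)=2^{-1/2}\big(\psi_h(0,y)+(-1)^u\psi_h(1,y)\big).
$$

Hence $\sum_u|\psi_{h,u}(y)|^2=\sum_{x_0}|\psi_h(x_0,y)|^2$, which by induction is the probability of $(h,y)$. It therefore suffices to draw $u$ with probability proportional to $|\psi_{h,u}(y)|^2$.

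The current $A$ is a path for both values of $u$, so Eq. (3) evaluates both amplitudes. If no detector closes here, their moduli are equal. If $g_j$ closes here, changing $u$ flips $s_j$ and no other $s_k$ with $k\le j$. Only the factor containing $j$ then differs in modulus. The other factors are non-zero because $(h,y)$ has positive probability. This is the rule in step 2, which completes the induction.

In step 3, $x$ and $x'$ are thus drawn with weight $|\psi_h(x)|^2|\varphi(x')|^2$. If $z$ does not exist, no path ends in $x'$ and $\psi_h(x')=0$. Otherwise $A+z$ is a path ending in $x'$, with the same clusters and the same $s$. In both cases Eq. (3) gives $\lambda=\alpha(x',x)/\alpha(x,x')$, so the returned number is the $Y$ of Lem. 4. Summing that lemma over outcomes and averaging over faults gives $\mathbb E\,Y=p_{\rm fail}$.

The preprocessing is Gaussian elimination on $d_1$. Testing exposure costs $O(N)$ in total. Eq. (4) has $2^{|C|}$ terms of cost $O(|C|)$ each. Step 2 evaluates it twice per exposed detector, on a subset of that detector's final cluster. Step 3 evaluates it twice per cluster. The total is $O(N+W)$. ∎

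**Corollary 1.** *For each family of blocks in Thm. 3 there is a constant $p_0>0$ such that, for $p<p_0$, an exact shot has expected cost $\mathbb E\,T_{\rm cl}+O(N)$. For $0<\epsilon<1$, the mean of $\lceil6\ln(2/\delta)/(\epsilon^2p_{\rm fail})\rceil$ shots estimates $p_{\rm fail}$ to relative error $\epsilon$ with probability at least $1-\delta$.*

*Proof.* Choose $p_0$ such that $4eD\,q(p)\le1$ for $p<p_0$, and combine Thms. 2–4. The second claim is the multiplicative Chernoff bound for $Y/2\in[0,1]$. ∎

The number of shots thus scales as for a Clifford circuit. Lem. 4 holds for each history separately, so post-selection is handled by averaging $Y$ over the accepted shots.

*Remark 2 (third order).* Let $S$ be a third-order cohomology invariant. Its third differences are constants, and those along $G$ vanish, as one sees at $A=0$. The function $f$ in Eq. (5) is then of second order. The sum is a quadratic Gauss sum, computable in time $O(N^3)$ [21]. With this subroutine, Alg. 1 runs in polynomial time for every fault configuration, without sparsity or condition C. This agrees with Refs. [3–6].

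*Remark 3 (order of closing).* Suppose, as in Ref. [2], that $X$ outcomes affect only the final correction. Then any sparse basis of $G$ suffices, since Eq. (3) for the complete circuit does not use the ordering.

Run the path to the end. Draw each $s_C$ from $|F_C^A|^2$, which is normalized by Parseval's identity, and set the quiet $s_j$ to zero. Then draw the $X$ outcomes uniformly among those consistent with $s$.

With $\nu_+$ preparations of $|+\rangle$ and $\nu_X$ measurements of $X$, each coset $A+G$ has probability $2^{N-\nu_+}$. Each $s$ admits $2^{\nu_X-N}$ outcome strings. The joint probability is therefore $2^{2N-\nu}\prod_C|F_C^A|^2$, as Eq. (3) requires.

*Remark 4 (logical measurements).* Suppose $\kappa$ detectors violate sparsity, as those of logical $X$ measurements do. Sum over their variables in Eq. (5) explicitly. Each of the $2^\kappa$ terms factorizes over the same clusters of the other detectors. The proof of Thm. 4 needs only amplitudes, so the simulation remains exact, with the cost multiplied by $2^\kappa$ and a polynomial.

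### 4.2 Hardness in the worst case

At third order, every fault configuration can be simulated efficiently. This does not extend to the next level.

**Theorem 5.** *Fix $0<p\le1$. There is a class of sparse fourth-order circuits, with $S$ a cohomology invariant and independent $X$ faults of probability $p$, that has the following property. Suppose a classical algorithm samples their measurement records in worst-case polynomial time, with all probabilities correct up to a fixed factor below $\sqrt2$. Then the polynomial hierarchy collapses to its third level.*

*Proof.* An IQP circuit applies diagonal gates to $|+\rangle$ states and measures in the $X$ basis. We use two facts from Ref. [19]. First, post-selected IQP circuits with gates $T$ and $CZ$ decide all of $\mathsf{PP}$. Second, a sampler of the stated accuracy for any class whose post-selected version decides $\mathsf{PP}$ implies the collapse.

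The first fact is shown by replacing each Hadamard gate of a post-selected universal circuit by a fresh qubit, a $CZ$ and a post-selection. Inserting two Hadamard gates between consecutive gates beforehand ensures that each qubit is in at most three gates.

Given such an IQP circuit, add one control qubit in $|0\rangle$ for each gate. Replace each gate by its controlled version, which is a controlled-$T$ or a $CCZ$. Let each control suffer an $X$ fault with probability $p$ before its gate, and measure it in the $Z$ basis afterwards.

Cocycles vanish on the controls, so $S$ vanishes on $\ker d_1$ and is invariant. The detectors are the worldlines of the original qubits, so the circuit is sparse. Conditioned on all controls reading $1$, the $X$ outcomes follow the distribution of the IQP circuit. The post-selected class therefore decides $\mathsf{PP}$. ∎

These circuits have no logical qubits, so condition C holds for every fault configuration. It therefore cannot guarantee efficient sampling at fourth order.

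For small $p$, Lem. 2(i) and Thm. 2 apply to the same circuits, and Alg. 1 samples them exactly in expected linear time. At $p=1$ they reproduce arbitrary bounded-degree IQP circuits over $T$ and $CZ$. Dropping the low-noise hypothesis would thus give an efficient sampler for those circuits.

## 5. Outlook

We have shown that sparse CSS circuits with diagonal gates of any level can be sampled exactly, and their failure rates estimated without bias. Below a constant noise rate, the expected non-Clifford overhead is linear for the blocks of Thm. 3.

The rate $p_0$ obtained from our union bounds is very small. We have not shown that the simulator stays efficient up to the decoding threshold, and we report no numerical tests. Thm. 4 gives the cost of each shot in terms of its clusters, so this question can be studied for any given protocol. Stabilizer decompositions [21] could be used in Eq. (4) to reach larger clusters.

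Just-in-time decoders are covered by Thm. 4, but we have not bounded their clusters. It would also be useful to extend the factorization to non-diagonal coherent faults, and to blocks with logical Hadamard gates or many logical measurements.

## Appendix A: Examples

**Transversal $\sqrt T$** – The $[[31,1,3]]$ Reed–Muller code has qubits labelled by the non-zero points of $\mathbb Z_2^5$. Its transversal logical gate has the phase function $S[y]=|y|/16$, where $|y|$ is the Hamming weight [7].

An $X$ error on a set $E$ before the gate changes the phase of a codeword $y$ by $(|E|-2|y\cap E|)/16$. By Eq. (4), the $X$ syndrome is trivial with probability

$$
\big|\mathbb E_y\,e^{-2\pi i|y\cap E|/8}\big|^2,
$$

where $y$ is uniform on a coset of the $X$ stabilizers.

For a single error this equals $\cos^2(\pi/8)$. The syndrome is therefore not uniform on an affine space.

Now let $E$ be an affine plane that avoids the origin. Then $y\cap E$ is uniform on the eight even subsets of $E$, and the probability is $|(1-6i-1)/8|^2=9/16$. Replacing the four induced rotations by independent $Z$ errors would give $\cos^8(\pi/8)+\sin^8(\pi/8)=17/32$. The cluster sums retain this interference.

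**Cup-product circuit** – Fix $\ell\geq3$. Take $\ell$ copies of the toric code on an $\ell$-dimensional hypercubic torus of side at least three. Qubits lie on edges, $X$ checks on vertices, $Z$ checks on plaquettes, and metachecks on cubes. Let each layer have the phase function

$$
S[y]=\tfrac12\int y^1\cup y^2\cup\dots\cup y^\ell.
$$

This places one $C^{\ell-1}Z$ gate on each of the $\ell!$ monotone edge paths across each hypercube [22]. By the Leibniz rule, the layer preserves the code space [9]. On the logical qubits, $2S$ is the determinant modulo two of the $\ell\times\ell$ matrix of winding numbers. This polynomial has degree $\ell$, so the logical gate lies in level $\ell$ and no lower level.

The set $Q_{k,t}$ lies in the box of side two around the vertex of check $k$. Let $V_{k,t}$ consist of the plaquettes of this box in all copies. The box is contractible, so a string satisfying these checks is a coboundary on the box and extends to an element of $\ker H_Z$. Local consistency therefore holds.

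With minimum-weight syndrome repair, Cor. 1 applies to this family at every level $\ell$, for all system sizes and any number of rounds.
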